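# B Modes and Inflation without Slow Roll

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the cosmic microwave background (CMB) constraints on the scale of inflation and on large-field models from exact inequalities of linear perturbation theory, with no slow-roll expansion. The null energy condition alone forces a band average of the vacuum tensor spectrum to be at least $2\bar H^2/\pi^2$ in reduced Planck units, where $1/\bar H$ is the radius of the event horizon. The coefficient is optimal. For every convex potential on which inflation ends by itself, however sharp its features, the averaged tensor-to-scalar ratio is at least $3.99/(N+8)$, where $N$ is the number of e-folds. We apply these inequalities to the published limit $r<0.034$, modelling the B-mode window as flat over a factor of three in wavenumber. The inflationary scale is then below $1.5\times10^{16}$ GeV whatever the shape of the tensor spectrum. The whole convex class requires $N>82$, and $\lambda\phi^4$ requires $N>353$.

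---

Limits on primordial gravitational waves are the main evidence on the energy at which inflation took place. Using first-year WMAP data, Barger, Lee and Marfatia [1] found $r<0.61$ and $V^{1/4}<2.8\times10^{16}$ GeV. They could exclude no class of models, and could exclude $\lambda\phi^4$ only for $N<45$. BICEP/Keck polarization data [2] have since lowered the 95% C.L. limit on $r$ to 0.032–0.036, depending on the data combination [2–4], and the limit on the scale to $1.4\times10^{16}$ GeV [5]. The slow-roll predictions of convex monomials are now disfavored at about $4$–$5\sigma$ [4].

All of these statements about inflation pass through the slow-roll expansion. That expansion is known to third order [6] and, recently, to any finite order [7]. The generalized slow-roll method [8] treats features perturbatively. Neither controls a background in which $H$ falls abruptly or the potential has many sharp bends. We show below that the tensor power at a given wavenumber can then be an arbitrarily small fraction of its slow-roll value. It is therefore not obvious that the published conclusions hold for such models.

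We first explain how our treatment relates to other exact work. The primordial spectra have been expressed through Jost functions in Refs. [9], and trace identities have been used to bound graviton production during a contraction [10]. We use the known duality $z\to1/z$ of the mode equation [11] to identify the *reciprocal* of a spectrum with the spectral density of a diffusion operator. We then compare heat kernels, a technique borrowed from geometric analysis [12,13]. The resulting inequalities, Eqs. (12), (15) and (19), are to our knowledge new. We perform no new fit and do not lower the measured limit on $r$. The improvement is that its consequences now follow for whole classes of backgrounds, with no truncation error.

**Primordial spectra:**

We set $8\pi G=1$, so that the unit of energy is $2.435\times10^{18}$ GeV. The background is flat, smooth and expanding for conformal times $-\infty<\tau\le\tau_e$. Spectra are evaluated at $\tau_e$. When comparing with data we assume, as usual, that they are conserved from then until horizon re-entry.

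The number of e-folds $N=\ln(a_e/a)$ is counted backward. The horizon-flow parameters [14] are then $\epsilon_1=d\ln H/dN$ and $\epsilon_2=-d\ln\epsilon_1/dN$. Define

$$\ell=\frac1{aH},\qquad \sigma=\tau_e-\tau+\ell_e\ \ge\ \sigma_e\equiv\ell_e,\qquad \bar H=\frac1{a\sigma}. \tag{1}$$

A prime denotes $d/d\sigma$, so $N'=1/\ell$ and $\ell'=1-\epsilon_1$. If $H$ is held constant after $\tau_e$, then $\sigma$ is the comoving radius of the event horizon and $1/\bar H$ is its proper radius. Exactly,

$$\bar H=H\Big(1-\frac1\sigma\int_{\sigma_e}^\sigma\epsilon_1\,d\tilde\sigma\Big). \tag{2}$$

Both kinds of perturbation obey

$$(z^2f_k')'+k^2z^2f_k=0,\qquad zf_k\to e^{ik\sigma}\quad(\sigma\to\infty). \tag{3}$$

We assume $z'/z=O(\sigma^{-1})$ and $z''/z=O(\sigma^{-2})$ at large $\sigma$, so that this Bunch–Davies condition makes sense. The implied constants may have any size. With ${\cal P}(k)=k^2|f_k(\sigma_e)|^2/4\pi^2$, the tensor and curvature spectra are

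$$P_h=8{\cal P}\ \ \text{for }z=a,\qquad P_\chi={\cal P}\ \ \text{for }z=a\sqrt{2\epsilon_1}. \tag{4}$$

We define the amplitude at a pivot $k_\star$ as a harmonic mean:

$$\frac1{\hat P}=\int_0^\infty\frac{G(k)}{P(k)}\,dk,\qquad G=\frac{4t^{3/2}}{\sqrt\pi}\,k^2e^{-tk^2},\qquad t=\frac3{2k_\star^2}. \tag{5}$$

The window $G$ has unit integral and root-mean-square wavenumber $k_\star$. We write $\hat r=\hat P_h/\hat P_\chi$. For scale-invariant spectra this is the usual $r$.

**Inflation models:**

We consider three nested classes.

a) *General* backgrounds obey only the null energy condition, $\epsilon_1\ge0$. The matter content is arbitrary, provided the tensor modes obey Eq. (3). Inflation may be interrupted any number of times.

b) *Single-field* backgrounds are driven by one canonical scalar and have $0<\epsilon_1\le1/2$ for all $\tau\le\tau_e$. Neither $\epsilon_2$ nor any higher flow parameter need be small.

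c) *Large-field* backgrounds of index $p\ge1$ are those of class (b) for which $V^{1/p}$ is convex along the trajectory,

$$VV_{\phi\phi}\ge(1-1/p)\,V_\phi^2, \tag{6}$$

and which end by themselves, in the sense that $\epsilon_1=1/2$ at $\tau_e$. For $p=1$, Eq. (6) is ordinary convexity. The monomial $\phi^p$ saturates it.

At first order in slow roll, convex potentials lie in the region $\epsilon_2\le4\epsilon_1$ [1,15]. This boundary is in fact exact. Throughout class (c),

$$\epsilon_2\le\frac{4\epsilon_1}p,\qquad \frac1{\epsilon_1}\le2+\frac{4N}p. \tag{7}$$

To show this, put $\delta=\ddot\phi/(H\dot\phi)=\epsilon_2/2-\epsilon_1$ and $E=\epsilon_2-4\epsilon_1/p$. The background equations give

$$V=(3-\epsilon_1)H^2,\qquad V_\phi^2=2\epsilon_1H^4(3+\delta)^2,\qquad \frac{V_{\phi\phi}}{H^2}=\frac{d\delta}{dN}-(3+\delta)(\delta-\epsilon_1).$$

Wherever $E>0$ we have $\epsilon_2>0$, and hence $(3+\delta)^2/(3-\epsilon_1)\ge3+\delta+\epsilon_2/2$. Equation (6) then implies

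$$\frac{d\delta}{dN}\ge\frac{(3+\delta)E}2+\Big(1-\frac1p\Big)\epsilon_1\epsilon_2 .$$

Since $E=2\delta+(2-4/p)\epsilon_1$ and $3+\delta\ge E/2$,

$$\frac{dE}{dN}\ge(3+\delta)E+\frac2p\,\epsilon_1\epsilon_2\ge\frac{E^2}2 .$$

A positive $E$ would therefore diverge a finite number of e-folds earlier. This is impossible, because the background is smooth and $N\ge\ln(\sigma/\sigma_e)$ is unbounded. So $E\le0$. Integrating $d(1/\epsilon_1)/dN=\epsilon_2/\epsilon_1\le4/p$ completes the proof of Eq. (7).

**Analysis:**

*The spectrum as a spectral density.* Let $b=1/z$, and consider the nonnegative operator

$$A=-b^{-2}\,\partial_\sigma\, b^2\,\partial_\sigma$$

on $L^2(b^2d\sigma)$, with a Neumann condition at $\sigma_e$. Let $\psi_k$ solve $A\psi_k=k^2\psi_k$ with $\psi_k(\sigma_e)=1$ and $\psi_k'(\sigma_e)=0$. Then $\Phi=b\psi_k$ obeys

$$-\Phi''+q\Phi=k^2\Phi,\qquad q=b''/b=O(\sigma^{-2}).$$

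For an integrable potential on a half-line, the positive spectrum is purely absolutely continuous, with measure [16]

$$d\mu=\frac2\pi\,\frac{k^2\,dk}{\lim_{\sigma\to\infty}(\Phi'^2+k^2\Phi^2)} .$$

There is no other contribution. Indeed $A\ge0$, and $\psi_0=1$ is not normalizable because $b\ge1/a_e$ in all our cases.

By Eq. (3), the momentum $\Pi=z^2f_k'$ satisfies $b^2\Pi'=-k^2f_k$, and hence $A\Pi=k^2\Pi$. The Wronskian $b^2(\psi_k\Pi'-\psi_k'\Pi)$ is therefore constant. It equals $-k^2f_k(\sigma_e)$ at $\sigma_e$, and it behaves as $-ke^{ik\sigma}(k\Phi+i\Phi')$ at infinity. The limit in $d\mu$ is thus $k^2|f_k(\sigma_e)|^2=4\pi^2{\cal P}$, and the kernel of $e^{-tA}$ is

$$K_t(\sigma,\tilde\sigma)=\frac1{2\pi^3}\int_0^\infty e^{-tk^2}\,\psi_k(\sigma)\,\psi_k(\tilde\sigma)\,\frac{k^2\,dk}{{\cal P}(k)}. \tag{8}$$

In particular,

$$K_t\equiv K_t(\sigma_e,\sigma_e)=\frac1{8\pi^{5/2}\,t^{3/2}\,\hat{\cal P}}. \tag{9}$$

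*Comparing two backgrounds.* Introduce the volume and the enclosed heat,

$$v=\int_{\sigma_e}^\sigma b^2\,d\tilde\sigma,\qquad m(v,t)=\int_{\sigma_e}^{\sigma}K_t(\sigma_e,\tilde\sigma)\,b^2\,d\tilde\sigma .$$

Then $0\le m\le1$, $m_v\ge0$ and $m_v(0,t)=K_t$. Integrating the heat equation gives

$$m_t=b^4m_{vv},\qquad m(0,t)=0,\qquad m(v>0,0)=1 .$$

In terms of $\sigma$ this reads $m_t=m''-2(b'/b)m'$, which has bounded drift. Its unique bounded solution is the survival probability of a diffusion absorbed at $\sigma_e$. Hence $m_t\le0$, and so $m_{vv}\le0$.

Now regard two functions $b$ and $\tilde b$ each as a function of its own volume. We claim that

$$b(v)\le\tilde b(v)\ \text{ on }[0,v_0]\quad\Longrightarrow\quad K_t\ge\tilde K_t-\frac1{v_0}. \tag{10}$$

The bounded function $D=\tilde m-m-v/v_0$ obeys

$$D_t-\tilde b^4D_{vv}=(\tilde b^4-b^4)\,m_{vv}\le0 .$$

It is nonpositive at $t=0$, at $v=0$ and at $v=v_0$. By the maximum principle $D\le0$ throughout; the single corner $v=t=0$ does not matter for bounded solutions. Since $D(0,t)=0$, we get $D_v(0,t)\le0$, which is Eq. (10).

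*A lower bound on the kernel.* For any $v_1>0$,

$$\frac{d}{dt}\int_0^{v_1}(1-m)\,\frac{v\,dv}{b^4}=(m-vm_v)\big|_{v_1}\le1 .$$

The integral vanishes at $t=0$, and $1-m$ decreases with $v$. Hence $[1-m(v_1,t)]\,T\le t$, where $T=\int_0^{v_1}vb^{-4}\,dv$. Concavity gives $K_t\ge m(v_1,t)/v_1$, so

$$v_1K_t\ge1-t/T. \tag{11}$$

**Results:**

*The scale of inflation.* For every background of class (a), every $\sigma\ge\sigma_e$ and every $t>0$,

$$\boxed{\ \int_0^{\pi/\sigma}\frac{g(k)}{P_h(k)}\,dk\ \le\ \frac{\pi^2}{2\bar H^2(\sigma)}\ } \tag{12}$$

Here $g\propto e^{-tk^2}\sin^2\theta_k$ has unit integral over $0<k<\infty$, and

$$\theta_k=k(\sigma-\sigma_e)+\arctan k\sigma_e .$$

On CMB scales $k\sigma_e$ is negligible and $\theta_k\simeq k\sigma$. When $\sigma^2\ll t$, $g$ reduces to $G$.

For the proof, take $b=1/a$. Then $b'=H$, $b'/b=1/\ell$, and

$$q=\epsilon_1a^2H^2\ge0 .$$

The null energy condition thus says that the potential $q$ is repulsive, and de Sitter space is the free case.

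The operator $-\partial_\sigma^2+q$ carries the boundary condition $\Phi'=\Phi/\sigma_e$ and has heat kernel $b(\sigma)b(\tilde\sigma)K_t(\sigma,\tilde\sigma)$. For $q=0$ its kernel is positive and its eigenfunctions are $\sin\theta_k$. By the Trotter product formula, adding $q\ge0$ can only lower the kernel. Therefore

$$b^2(\sigma)\,K_t(\sigma,\sigma)\le\frac2\pi\int_0^\infty e^{-tk^2}\sin^2\theta_k\,dk. \tag{13}$$

Next, $y=-\psi_k'/\psi_k$ obeys $y'=y^2+k^2-2y/\ell$ with $y(\sigma_e)=0$. Let $y_0$ be the de Sitter solution, for which $\ell=\sigma$. Both $y$ and $y_0$ are nonnegative while they are finite. Since $\ell'\le1$, we have $\ell\le\sigma$, so $y_0$ is a supersolution and $y\le y_0$. This holds as long as $\theta_k<\pi$, and in particular for $k<\pi/\sigma$. For these wavenumbers $\psi_k$ is at least its de Sitter value:

$$\psi_k(\sigma)\ge\sqrt{1+k^2\sigma_e^2}\ \frac{\sin\theta_k}{k\sigma}\ge\frac{\sin\theta_k}{k\sigma}>0 .$$

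Insert this in Eq. (8) and discard the nonnegative contribution from $k>\pi/\sigma$. With $b/\sigma=\bar H$ and $P_h=8{\cal P}$, Eq. (13) becomes Eq. (12).

An experiment responds linearly to $P_h$. Let $W\ge0$ be its window, with unit integral. The Cauchy–Schwarz inequality and Eq. (12) give

$$\frac{2\bar H^2}{\pi^2}\le\frac1{B^2}\int WP_h\,dk,\qquad B=\int_0^{\pi/\sigma}\sqrt{Wg}\ dk. \tag{14}$$

The overlap $B$ depends only on the two windows. Nothing is assumed about the shape of $P_h$, inside or outside the observed band. Additional uncorrelated sources of gravitational waves only increase the right-hand side.

The instantaneous expansion rate is bounded too. Since $1/a$ is convex in $\sigma$, at any later time $\sigma_1<\sigma$ we have $H(\sigma_1)\le\bar H(\sigma)/(1-\sigma_1/\sigma)$.

*Sharpness.* In de Sitter space $\bar H=H$ and $P_h=(2H^2/\pi^2)(1+k^2\sigma_e^2)$. Equation (12) then tends to an equality as $t\to\infty$, so its coefficient cannot be improved.

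The averaging cannot be removed either. Let $\sigma_e\to0$, and let $H$ fall abruptly from $(1+\gamma)H_1$ to $H_1$ at $\sigma_1$. This is a limit of smooth backgrounds of class (a). The potential $q$ is a delta function of strength $\gamma/\sigma_1$, and matching $\Phi$ across it gives

$$P_h=\frac{2H_1^2}{\pi^2}\Big[\sin^2x+\Big(\cos x+\gamma\,\frac{\sin x}x\Big)^2\Big],\qquad x=k\sigma_1 .$$

For large $\gamma$ the bracket falls to about $\pi^2/\gamma^2$ just below $x=\pi$. The power there is arbitrarily far below $2H^2/\pi^2$, even for the smallest $H$ ever attained.

*The tensor-to-scalar ratio.* Let $k_\star$ cross the Hubble radius at $N_\star\ge1$, and put $\lambda=1+\max(\epsilon_2,0)/2$. For every background of class (b) and every $\Delta\ge2$,

$$\boxed{\ \hat r\ \ge\ 16\,\epsilon_{\rm m}\Big[1-4e^{-5(\Delta-2)/2}\Big]\ } \tag{15}$$

where

$$\epsilon_{\rm m}=\inf\big\{\epsilon_1/\lambda^4:\ 0\le N\le N_\star+\Delta+2\ln\lambda(N)\big\}.$$

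Power-law inflation has $\hat r=16\epsilon_1$ exactly, and it saturates Eq. (15) as $\Delta\to\infty$.

For the proof we may assume $\epsilon_{\rm m}>0$. Fix $0<c<\epsilon_{\rm m}$, and compare

$$b=\frac1{a\sqrt{2\epsilon_1}}\qquad\text{with}\qquad\tilde b=\frac1{a\sqrt{2c}} .$$

Let $v_0$ be the volume of $\tilde b$ at $N_\star+\Delta$. We first show that $b(v)<\tilde b(v)$ on $[0,v_0]$.

This is true at $v=0$. Suppose the two curves first meet at some $v\le v_0$, which $b$ reaches at e-fold $N$ and $\tilde b$ reaches at $\tilde N\le N_\star+\Delta$. Equality of the two functions means $e^{N-\tilde N}=\sqrt{\epsilon_1(N)/c}$.

It follows that $e^{N-\tilde N}>\lambda^2(N)$. Otherwise $N$ would lie in the range defining $\epsilon_{\rm m}$, which gives $\epsilon_1/c>\lambda^4$ and a contradiction. Since $d\ln\ell/dN\ge1/2$, we obtain $\ell(N)>\lambda\,\ell(\tilde N)$, and so

$$\frac{b'}b=\frac{1+\epsilon_2/2}{\ell(N)}<\frac1{\ell(\tilde N)}=\frac{\tilde b'}{\tilde b}.$$

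Because $db/dv=b'/b^2$ and $b=\tilde b$ at this point, $db/dv<d\tilde b/dv$. That is impossible where $b$ first reaches $\tilde b$ from below.

Equation (10) therefore applies. Let $K_t^h$ and $v_h(N)$ denote the kernel and volume for $b=1/a$. Then $\tilde K_t=2cK^h_t$ and $v_0=v_h(N_\star+\Delta)/2c$. By Eqs. (4) and (9),

$$\hat r=\frac{8K_t}{K_t^h}\ge16c\,\Big[1-\frac1{v_h(N_\star+\Delta)\,K^h_t}\Big]. \tag{16}$$

It remains to bound the last term. Since $H$ increases with $N$,

$$v_h=\int\frac{a^{-2}\,d(1/a)}H\ge\frac{\ell}{3a^2}\,(1-e^{-3N}).$$

Take $v_1=v_h(N_\star+2)$ in Eq. (11). Using $\ell^2\ge e^{N-N_\star}/k_\star^2$ for $N\ge N_\star$,

$$T\ge\frac13\int_{N_\star}^{N_\star+2}\ell^2\,(1-e^{-3N})\,dN\ge\frac{(1-e^{-3})(e^2-1)}{3k_\star^2}>\frac2{k_\star^2}.$$

With $t=3/(2k_\star^2)$, this gives $v_1K^h_t\ge1/4$.

Finally, $dv_h/dN=\ell/a^2$ has logarithmic derivative $3-\epsilon_1\ge5/2$. Hence $v_h(N_\star+\Delta)\ge e^{5(\Delta-2)/2}\,v_1$. Substituting in Eq. (16) and letting $c\to\epsilon_{\rm m}$ proves Eq. (15).

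*Numerical limits.* We adopt $r<0.034$ (95% C.L.) and $n_s=0.9682$ from Ref. [4], and $A_s=2.1\times10^{-9}$ from Ref. [17], all at $0.05\ {\rm Mpc}^{-1}$. We choose $k_\star=0.01\ {\rm Mpc}^{-1}$, near which the measured tensor amplitude and tilt decorrelate [5]. The numbers, unlike the inequalities above, rest on two modelling assumptions.

- We read the published limit as $\int WP_h\,dk<7.2\times10^{-11}$, with $W$ flat on $(1-w)k_\star<k<(1+w)k_\star$. We have not computed the true BICEP/Keck window, so we show several widths.
- For limits involving $\hat r$, we evaluate $\hat P_\chi$ on the measured power law, which gives $\hat P_\chi>2.2\times10^{-9}$. Deep unresolved dips in the scalar spectrum would lower this value. The limit on the scale does not use this assumption.

For Eq. (14) we take $\sigma=\sqrt t=1/k_\star$, the moment at which the pivot crosses the event horizon. Since $\sin x\ge xe^{-0.185x^2}$ for $0\le x\le1.6$, we have for $w\le0.6$

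$$B^2\ge\frac{2\,\big[e^{-0.685(1-w)^2}-e^{-0.685(1+w)^2}\big]^2}{1.37^2\,\sqrt\pi\,(1-e^{-1})\,w}. \tag{17}$$

For $\hat r$, the Cauchy–Schwarz inequality gives $\hat P_h\le B_0^{-2}\int WP_h\,dk$, where

$$B_0^2=\Big(\int\sqrt{WG}\,dk\Big)^2=\frac{4\,\big[e^{-3(1-w)^2/4}-e^{-3(1+w)^2/4}\big]^2}{\sqrt{6\pi}\,w}. \tag{18}$$

The resulting limits are listed in Table I.

| Window | $B^2,\ B_0^2$ at least | $\bar H\times10^5$ | $(3\bar H^2)^{1/4}$ in $10^{16}$ GeV | $\hat r$ |
|---|---|---|---|---|
| perfect overlap | 1 | 1.89 | 1.40 | 0.033 |
| factor 4 ($w=3/5$) | 0.82 | 2.09 | 1.47 | 0.040 |
| factor 3 ($w=1/2$) | 0.75 | 2.18 | 1.50 | 0.044 |
| factor 2 ($w=1/3$) | 0.55 | 2.55 | 1.62 | 0.060 |

TABLE I. Upper limits implied by $r<0.034$. The first row reproduces the slow-roll value of the scale.

For the factor-three window, admitting every expansion history allowed by the null energy condition weakens the limit on the scale by less than 8%. The energy density $3H^2$ itself is below $(1.6\times10^{16}\ {\rm GeV})^4$ at all times with $k_\star\sigma\le0.1$.

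**Implications for models:**

Take $\Delta=5$, so that Eq. (15) reads $\hat r\ge15.96\,\epsilon_{\rm m}$. If $\hat r<0.044$, every trajectory of class (b) must enter the region $\epsilon_1<0.0028\,\lambda^4$ of the $\epsilon_2$–$\epsilon_1$ plane within its last $N_\star+5+2\ln\lambda$ e-folds. Large-field models can do so only if $N_\star$ is large.

To make this precise, put $x=2\epsilon_1/p\le1$. By Eq. (7), $\lambda\le1+x$, so $\lambda^4/\epsilon_1\le(2/p)(1+x)^4/x$. On the range defining $\epsilon_{\rm m}$, Eq. (7) also gives $1/x\le p+2N_\star+10+4x$. For $x\le0.09$,

$$\frac{(1+x)^4}x\le p+2N_\star+14+10x+4x^2+x^3<p+2N_\star+15 .$$

For $0.09\le x\le1$, the left side is convex and is at most 16 at both endpoints, so it is again below $p+2N_\star+15$. Thus $\epsilon_{\rm m}\ge p/(4N_\star+2p+30)$, and every model of class (c) obeys

$$\boxed{\ \hat r\ \ge\ \frac{3.99\,p}{N_\star+(p+15)/2}\ } \tag{19}$$

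The slow-roll prediction for $\phi^p$ is $4p/(N_\star+p/4)$, so the coefficient is within 0.3% of the best possible at large $N_\star$. At $N_\star=60$, Eq. (19) gives $\hat r>0.058$ for all convex potentials in the class, compared with $0.066$ for the linear potential. No convex feature can lower the ratio by more than 12% from the linear value.

Combining Eq. (19) with Table I gives Table II.

| Window | $V$ convex | $V^{1/4}$ convex, including $\lambda\phi^4$ |
|---|---|---|
| perfect overlap | 112 | 474 |
| factor 4 | 91 | 389 |
| factor 3 | 82 | 353 |
| factor 2 | 58 | 256 |

TABLE II. Lower limits on $N_\star$.

Reference [1] allowed between 40 and 70 e-folds. The entire large-field class is excluded over that range if $B_0^2\ge0.65$. This holds for the factor-three and factor-four windows, but not for the factor-two window. The quartic class is excluded by a wide margin in every case.

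For smooth monomials, slow-roll fits that also use $n_s$ remain the stronger test [4]. Equation (19) makes no use of the tilt, and it covers the potentials to which those fits do not apply. It does not apply to concave potentials, or to hybrid models in which a second field ends inflation. The limit on the scale, Eq. (14), holds for these as well.

**Conclusions:**

The slow-roll relations $P_h=2H^2/\pi^2$ and $r=16\epsilon_1$ have exact counterparts, Eqs. (12) and (15). These are inequalities for band-averaged spectra, with the same coefficients, and they point in the direction needed to interpret an upper limit on B modes. The first requires only the null energy condition and the standard vacuum evolution of tensor modes. The second yields a lower bound on the tensor-to-scalar ratio for the whole large-field class.

For a B-mode window spanning a factor of three, current data then place the inflationary scale below $1.5\times10^{16}$ GeV and exclude the large-field class for $N_\star\le82$, without any appeal to slow roll. Evaluating the overlaps $B$ and $B_0$ with an experiment's own window would remove our flat-window assumption.
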